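\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\title{Sharp Poincar\'e inequalities on hyperbolic-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S=N\times\R_+$ be the hyperbolic-type space over a metric measure space $N$, and let $p\in[1,\infty)$. Mc Court, Santagati and Vallarino proved that if $N$ is geodesic, doubling and supports a global $L^p$-Poincar\'e inequality, then $S$ supports a weak global $L^p$-Poincar\'e inequality. We show that the first two assumptions can be removed and that the third is necessary. Under their assumptions we prove the strong inequality. For unbounded $N$ we also determine its best constant on balls of radius $R$ up to a bounded error: it is $\frac{p\sin(\pi/p)}{\pi(p-1)^{1/p}}R+O(1)$ if $p>1$, and $2R-\log R+O(1)$ if $p=1$. In the same setting, the locally doubling vertical weights for which the strong inequality holds are exactly those in the one-sided Muckenhoupt class $A_p^+$.
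\end{abstract}
\maketitle

\section{Introduction}

On doubling metric measure spaces, Poincar\'e inequalities improve themselves: if the space is geodesic, an inequality with an enlarged ball on the right-hand side implies one with the same ball on both sides \cite{Jerison,HK,BB,HKST}. This theory does not apply to spaces of exponential growth, where the Poincar\'e constant of a ball often grows exponentially with the radius \cite{BPV,LSTV}. Mc Court, Santagati and Vallarino \cite{MSV} recently found a large family of such spaces on which a weak inequality holds with a constant that is linear in the radius.

Our aim is to find the exact hypotheses for their theorem, to remove the enlargement of the ball, and to compute the constant.

A metric measure space is said to support a \emph{global $L^p$-Poincar\'e inequality} if there are $K>0$ and $\lambda\ge1$ such that
\begin{equation}\label{PI}
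\|f-f_B\|_{L^p(B)}\le KR\,\|g\|_{L^p(\lambda B)}
\end{equation}
whenever $B=B(z,R)$ is a ball, $f$ is a real function integrable on balls, and $g$ is an upper gradient of $f$. Here $f_B$ is the mean of $f$ on $B$ and $\lambda B=B(z,\lambda R)$. We call the inequality \emph{strong} when $\lambda=1$. We say that it holds \emph{with bounded enlargement} when $\lambda B$ can be replaced by $B(z,R+\mathcal C\min\{R,1\})$ for some constant $\mathcal C$.

Given a metric measure space $(N,d_N,\mu_N)$, the hyperbolic-type space over $N$ is $S=N\times\R_+$, with distance and measure
\[
d_S((x,a),(x',a'))=\operatorname{arcosh}\Big(1+\frac{d_N(x,x')^2+(a-a')^2}{2aa'}\Big),
\qquad \mathrm d\rho=\mathrm d\mu_N(x)\,\frac{\mathrm da}{a}.
\]
The proof in \cite[Prop.~3.1]{MSV} that $d_S$ is a distance works for every metric space $N$. We omit the normalising factor used there. In our terminology, \cite[Th.~1.1]{MSV} states that if $N$ is geodesic, doubling and satisfies \eqref{PI}, then $(S,d_S,\rho)$ supports a global $L^p$-Poincar\'e inequality with bounded enlargement.

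We also consider the measures $\mathrm d\rho_w=w(\log a)\dd\rho$, where the weight $w:\R\to(0,\infty)$ is locally integrable. Write $w(t_1,t_2)=\int_{t_1}^{t_2}w$. Sawyer's class $A_p^+$ \cite{Sawyer} consists of the weights for which
\[
[w]_p=\sup_{t_1<t_2<t_3}\frac{w(t_1,t_2)^{1/p}\,\|w^{-1/p}\|_{L^{p'}(t_2,t_3)}}{t_3-t_1}<\infty .
\]
It contains the Muckenhoupt class $A_p$ and all nondecreasing weights. We call $w$ locally doubling if for each $r_0$ there is $C$ such that $w(t-2r,t+2r)\le Cw(t-r,t+r)$ for all $t\in\R$ and $r\le r_0$.

We improve \cite[Th.~1.1]{MSV} in three directions. First, no geometric assumption on the base is needed.

\begin{theorem}\label{thm:A}
Let $p\in[1,\infty)$ and let $N$ be any metric measure space.
\begin{itemize}
\item[i)] If $N$ satisfies \eqref{PI} and $w\in A_p^+$, then
\[
\|f-f_{B_S(z,R)}\|_{L^p(B_S(z,R),\rho_w)}\le CR\,\|g\|_{L^p(B_S(z,R+3\lambda\min\{R,1\}),\rho_w)}
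\]
for all $z\in S$, $R>0$, all $f$ integrable on balls and all upper gradients $g$ of $f$. The constant $C$ depends only on $K$ and $[w]_p$.
\item[ii)] If $w$ is locally doubling and $(S,d_S,\rho_w)$ supports a global $L^p$-Poincar\'e inequality, then so does $N$.
\end{itemize}
In particular, $(S,d_S,\rho)$ supports a global $L^p$-Poincar\'e inequality if and only if $N$ does.
\end{theorem}

Second, in the setting of \cite{MSV} the ball need not be enlarged, and the admissible weights can be characterised.

\begin{theorem}\label{thm:B}
Let $p\in[1,\infty)$, let $N$ be geodesic and doubling, and let $w$ be locally doubling. Consider the following conditions:
\begin{itemize}
\item[i)] $N$ supports a global $L^p$-Poincar\'e inequality and $w\in A_p^+$;
\item[ii)] $(S,d_S,\rho_w)$ supports a strong global $L^p$-Poincar\'e inequality;
\item[iii)] $(S,d_S,\rho_w)$ supports a global $L^p$-Poincar\'e inequality with bounded enlargement.
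\end{itemize}
Then $i)\Rightarrow ii)\Rightarrow iii)$. If $N$ is unbounded, the three conditions are equivalent.
\end{theorem}

Third, we compute the best constant. For a ball $B\subset S$, let $\mathcal P_p(B)$ be the least number such that $\|f-f_B\|_{L^p(B,\rho)}\le\mathcal P_p(B)\|g\|_{L^p(B,\rho)}$ for all pairs $f,g$ as above.

\begin{theorem}\label{thm:C}
Let $p\in[1,\infty)$ and let $N$ be an unbounded geodesic doubling space supporting a global $L^p$-Poincar\'e inequality. Then, uniformly in $z\in S$ and $R\ge1$,
\[
\mathcal P_p(B_S(z,R))=
\begin{cases}
\kappa_pR+O(1)&\text{if }p>1,\\
2R-\log R+O(1)&\text{if }p=1,
\end{cases}
\qquad\text{where}\quad \kappa_p=\frac{p\sin(\pi/p)}{\pi(p-1)^{1/p}}.
\]
The error is bounded in terms of $p$ and the doubling and Poincar\'e constants of $N$.
\end{theorem}

Thus the base affects the constant only through a bounded term. When $N=\R^n$, the space $S$ is the $ax+b$ group with a right Haar measure. For $p=2$, Theorem~\ref{thm:C} then says that the first positive Neumann eigenvalue of $-(a\partial_a)^2-a^2\Delta_x$ on a ball of radius $R$ is $\pi^2/(4R^2)+O(R^{-3})$. We have not found this asymptotic formula, or the strong inequality, in the literature even for this group. Theorem~\ref{thm:B} shows that $a^\beta\dd x\dd a/a$ satisfies the strong inequality exactly when $\beta\ge0$; the failure for the left Haar measure, $\beta=-n$, is due to Bruno, Peloso and Vallarino \cite{BPV}. Theorem~\ref{thm:A} allows bases of exponential growth, so the construction of $S$ can be iterated. Remarks~\ref{rem:doubling} and~\ref{rem:dilation} show that in Theorem~\ref{thm:B} one can neither drop the doubling condition nor allow arbitrary dilations in $iii)$.

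Besides \cite{MSV}, the closest earlier result is \cite[Th.~4.1]{LSTV}, a strong inequality with constant $4R$ on trees with flow measures. Poincar\'e inequalities have been characterised by $A_p$-type conditions for doubling and locally doubling measures on the line \cite{BBK,BBS}, and for doubling measures on regular trees \cite{NW}. Inequalities on a whole warped product, rather than on its balls, are proved in \cite{KKSS}, following Strichartz \cite{Str}.

The proof in \cite{MSV} passes through a graph built from dyadic cubes, whereas we work directly on $S$. We keep from \cite{LSTV,MSV} the idea of integrating the gradient along upward paths, and from \cite[Sect.~4]{MSV} the product argument on cylinders. Our starting point is that each vertical line meeting a ball reaches, without leaving the ball, a cap of height less than $\log2$, and that this cap is itself a ball in a Cartesian product. For Theorem~\ref{thm:C} we enlarge the cap to a region whose complement in the ball consists of vertical segments of length at most $R$.

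Section~\ref{sec:base} describes the balls of $S$ and contains the proof of Theorem~\ref{thm:A}. Section~\ref{sec:strong} treats Theorem~\ref{thm:B}, and Section~\ref{sec:sharp} treats Theorem~\ref{thm:C}.

\medskip
We write $C$ for positive constants that depend only on the constants in the hypotheses, and never on the ball or the function. The notation $A\simeq A'$ means $C^{-1}A\le A'\le CA$.

\section{Poincar\'e inequalities over an arbitrary base}\label{sec:base}

\subsection{Conventions and the shape of balls}
Metric measure spaces are separable, and carry the completion of a Borel measure that is positive and finite on balls. Balls are open. A Borel function $g\ge0$ is an upper gradient of $f$ if $|f(z)-f(z')|\le\int_\gamma g\dd s$ for each rectifiable curve $\gamma$ with endpoints $z,z'$. Truncations of $f$ have the same upper gradient, so by Fatou's lemma we may always assume that $f$ is bounded. We abbreviate $\|\cdot\|_{L^p(E)}$ to $\|\cdot\|_{p,E}$, and use freely that
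\[
\|f-f_E\|_{p,E}\le2\|f-m\|_{p,E}\qquad\forall m\in\R.
\]

Unless otherwise stated, points of $S$ are written as $(x,t)$ with $t=\log a$, so that $\mathrm d\rho_w=\mathrm d\mu_N\,w(t)\dd t$. The fibre of $E\subset S$ over $x$ is $E_x=\{t:(x,t)\in E\}$. Since
\begin{equation}\label{sinh}
2\sinh\frac{d_S}{2}=\Big(\frac{d_N(x,x')^2+(a-a')^2}{aa'}\Big)^{1/2},
\end{equation}
a Lipschitz curve $s\mapsto(\gamma(s),t(s))$ has, almost everywhere, metric speed
\begin{equation}\label{speed}
\big(e^{-2t}|\gamma'|^2+|t'|^2\big)^{1/2}.
\end{equation}
Hence, if $g$ is an upper gradient of $f$, then $g(x,\cdot)$ is an upper gradient of $f(x,\cdot)$ on $\R$, and $e^{-t}g(\cdot,t)$ is an upper gradient of $f(\cdot,t)$ on $N$. The upper gradients of all our test functions are also read off from \eqref{speed}.

Replacing $d_N$ by $e^{-t_0}d_N$ and $t$ by $t-t_0$ preserves $d_S$, translates $w$, and leaves the constants in our hypotheses unchanged. It is therefore enough to study balls
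\[
B=B_S(o,R),\qquad o=(x_0,0).
\]
Put $|x|=d_N(x,x_0)$, $D_r=B_N(x_0,r)$ and $D=D_{\sinh R}$. We have
\begin{equation}\label{dist}
2\cosh d_S((x,t),o)=(1+|x|^2)e^{-t}+e^t,\qquad d_S((x,t),o)\le|t|+|x|e^{-t},
\end{equation}
where the inequality follows from \eqref{sinh} by passing through $(x_0,t)$. In the variable $a$, the identity gives
\begin{equation}\label{round}
B=\{(x,a):|x|^2+(a-\cosh R)^2<\sinh^2R\}.
\end{equation}
In particular $B$ projects onto $D$, and $|t|<R$ on $B$. For $x\in D$, define $\ell(x)\in(0,R]$ by $\sqrt{1+|x|^2}\,\cosh\ell(x)=\cosh R$. By \eqref{dist},
\begin{equation}\label{fibre}
B_x=(t_-(x),t_+(x)),\qquad t_\pm(x)=\tfrac12\log(1+|x|^2)\pm\ell(x).
\end{equation}
The \emph{cap} of $B$ is
\[
U=\{(x,t)\in B:t\ge\log\cosh R\}.
\]
Its fibre over $x\in D$ has length $\ell(x)-\log\cosh\ell(x)$. As a function of $\ell$, this is concave and increasing, vanishes at $0$ and exceeds $1/2$ at $1$. Therefore
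\begin{equation}\label{capfibre}
\tfrac12\min\{\ell(x),1\}\le|U_x|<\log2\qquad\forall x\in D.
\end{equation}

\subsection{Vertical estimates and cylinders}
In this subsection $w\in A_p^+$, and norms and means on $\R$ and $S$ refer to $w\dd t$ and $\rho_w$. Let $I=(\alpha,\beta)$ be a bounded interval. Muckenhoupt's form of Hardy's inequality \cite{Muck} states that the operator $G\mapsto\int_t^\beta G$ has norm on $L^p(I,w\dd t)$ at most
\[
2\sup_{\tau\in I}w(\alpha,\tau)^{1/p}\|w^{-1/p}\|_{L^{p'}((\tau,\beta),\mathrm dt)}.
\]
Thus, if $G$ is an upper gradient of a measurable function $h$ on $\overline I$, then
\begin{equation}\label{hardy}
\|h-h(\beta)\|_{p,I}\le2[w]_p\,|I|\,\|G\|_{p,I}.
\end{equation}
This allows us to propagate estimates downwards.

\begin{lemma}\label{lem:down}
Let $E'\subset E\subset S$ be Borel sets. Assume that, whenever $E_x\neq\emptyset$, the fibres $E_x'$ and $E_x$ are intervals with the same upper endpoint, and $0<|E_x|\le\min\{A,A'|E'_x|\}$. If $g$ is an upper gradient of $f$ and $m\in\R$, then
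\[
\|f-m\|_{p,E}\le CA\|g\|_{p,E}+CA'\|f-m\|_{p,E'},
\]
where $C$ depends only on $[w]_p$.
\end{lemma}

\begin{proof}
Fix $x$ such that $h=f(x,\cdot)$ is measurable. Write $G=g(x,\cdot)$, $I=E_x$, $J=E_x'$ and $\beta=\sup I$. H\"older's inequality gives $|J|\le w(J)^{1/p}\|w^{-1/p}\|_{L^{p'}(J,\mathrm dt)}$. Hence the $A_p^+$ condition yields $w(I\setminus J)^{1/p}\le[w]_p\,w(J)^{1/p}|I|/|J|$, and so
\[
w(I)^{1/p}|h(\beta)-m|\le C\frac{|I|}{|J|}w(J)^{1/p}|h(\beta)-m|
\le C\frac{|I|}{|J|}\big(\|h-h(\beta)\|_{p,J}+\|h-m\|_{p,J}\big).
\]
Using \eqref{hardy} on $I$ and on $J$, we obtain
\[
\|h-m\|_{p,I}\le C|I|\,\|G\|_{p,I}+C\frac{|I|}{|J|}\|h-m\|_{p,J}.
\]
Now take the $L^p$ norm in $x$.
\end{proof}

The next lemma is the usual product argument; compare \cite[Sect.~4]{MSV}.

\begin{lemma}\label{lem:cyl}
Assume that $N$ satisfies \eqref{PI}. Let $I=(\alpha,\beta)$ and $Q=B_N(y,r)\times I$. If $g$ is an upper gradient of $f$ on $(N\times\overline I,d_S)$, then
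\[
\|f-f_Q\|_{p,Q}\le\big(4[w]_p|I|+Kre^{-\alpha}\big)\|g\|_{p,B_N(y,\lambda r)\times I}.
\]
\end{lemma}

\begin{proof}
Let $M_v$ and $M_h$ be the operators that average over $t\in I$ and over $x\in B_N(y,r)$, respectively. Then $f-f_Q=(f-M_vf)+M_v(f-M_hf)$. The first term is estimated by \eqref{hardy} on each fibre. For the second, $M_v$ is a contraction on $L^p(Q)$, and for almost every $t\in I$ we may apply \eqref{PI} to $f(\cdot,t)$ and its upper gradient $e^{-\alpha}g(\cdot,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
$i)$ Put $\delta=\min\{R,1\}$, $J=(R-\delta,R)$ and $Q=D\times J$. Since $e^{\delta-R}\sinh R\le e\delta$, Lemma~\ref{lem:cyl} gives
\[
\|f-f_Q\|_{p,Q}\le C\delta\|g\|_{p,\lambda D\times J}.
\]
For $x\in D$ we have $t_+(x)>\log\cosh R\ge R-\delta$. Thus $B_x\cup J$ is an interval of length at most $2R$ with upper endpoint $R$. By Lemma~\ref{lem:down} with $E=B\cup Q$, $E'=Q$, $A=2R$ and $A'=2R/\delta$,
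\[
\|f-f_Q\|_{p,B}\le CR\|g\|_{p,B\cup(\lambda D\times J)}.
\]
Finally, $\lambda D\times J\subset B_S(o,R+e\lambda\delta)$ by \eqref{dist}.

$ii)$ Here we do not use the $A_p^+$ condition. After rescaling, a given ball of $N$ is $D_1$. Let $G$ be an upper gradient of a bounded measurable function $u$ on $N$. Then $e^tG(x)$ is an upper gradient of $f(x,t)=u(x)$. Let $\lambda'$ be the dilation factor on $S$ and take $B=B_S(o,2)$. By \eqref{dist} and \eqref{round},
\[
D_1\times(0,1)\subset B,\qquad\lambda'B\subset D_{\sinh2\lambda'}\times(-2\lambda',2\lambda').
\]
Consequently
\[
w(0,1)\int_{D_1}|u-f_B|^p\dd\mu_N\le Cw(-2\lambda',2\lambda')\int_{D_{\sinh2\lambda'}}G^p\dd\mu_N.
\]
The two weights are comparable by local doubling, so \eqref{PI} holds on $N$ with $\lambda=\sinh2\lambda'$.
\end{proof}

\section{Strong inequalities and one-sided weights}\label{sec:strong}

\subsection{The inequality on the cap}
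We use the following self-improvement theorem of Haj\l asz and Koskela \cite[Sect.~9]{HK}, which extends a result of Jerison \cite{Jerison}; see also \cite[Ch.~4]{BB} and \cite[Sect.~9.1]{HKST}.

\begin{theorem}\label{thm:HK}
Let $(X,d,\nu)$ be a geodesic doubling space satisfying \eqref{PI}. There are $q>p$ and $C$, depending only on $p$, $K$, $\lambda$ and the doubling constant, such that
\[
\nu(B')^{-1/q}\|f-f_{B'}\|_{q,B'}\le Cr\,\nu(B')^{-1/p}\|g\|_{p,B'}
\]
for every ball $B'\subset X$ of radius $r$, every $f$ integrable on balls and every upper gradient $g$ of $f$. In particular, \eqref{PI} holds with $\lambda=1$.
\end{theorem}

Although $S$ need not be doubling, this theorem applies to its caps.

\begin{lemma}\label{lem:cap}
Assume the hypotheses of Theorem~\ref{thm:B} and condition $i)$ there. Then there is $q>p$ such that the cap $U$ of any ball of radius $R$ satisfies
\begin{equation}\label{capPI}
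\|f-f_U\|_{p,U}\le\rho_w(U)^{1/p-1/q}\|f-f_U\|_{q,U}\le C\tanh R\,\|g\|_{p,U}.
\end{equation}
\end{lemma}

\begin{proof}
We use the variable $a$. Put $c=\cosh R$ and give $X=N\times[c,2c]$ the measure $\rho_w$ and the geodesic distance $d_X=(d_N^2+|a-a'|^2)^{1/2}$. The map $a\mapsto c\log a$ is $2$-bi-Lipschitz on $[c,2c]$, and $\log a$ ranges over an interval of length $\log2$. Hence $w(\log a)\dd a/a$ is doubling on $[c,2c]$, and $X$ is doubling, uniformly in $c$. By \eqref{sinh}, the length elements on $X$ satisfy
\begin{equation}\label{lengths}
c\dd s_S\le\mathrm ds_X\le2c\dd s_S.
\end{equation}

We check \eqref{PI} on $X$. A ball $B'=B_X((y,a'),r)$ lies in $Q=B_N(y,r)\times I'$, where $I'=(a'-r,a'+r)\cap[c,2c]$. Moreover $B_N(y,\lambda r)\times I'\subset2\lambda B'$. The interval $\log I'$ has length at most $2r/c$ and lies above $\log c$. If $G$ is a $d_X$-upper gradient of $F$, then $2cG$ is a $d_S$-upper gradient of $F$. Lemma~\ref{lem:cyl} therefore gives
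\[
\|F-F_{B'}\|_{p,B'}\le2\|F-F_Q\|_{p,Q}\le Cr\|G\|_{p,2\lambda B'}.
\]
So Theorem~\ref{thm:HK} applies to $X$, with $q$ and $C$ independent of $c$. By \eqref{round}, $U=B_X((x_0,c),\sinh R)$. By \eqref{lengths}, $g/c$ is a $d_X$-upper gradient of $f$. This proves the second inequality in \eqref{capPI}, and the first is H\"older's inequality.
\end{proof}

\subsection{Necessity of the one-sided condition}

\begin{proposition}\label{prop:nec}
Let $N$ be unbounded, geodesic and doubling, and let $w$ be locally doubling. If $(S,d_S,\rho_w)$ supports a global $L^p$-Poincar\'e inequality with bounded enlargement, then $w\in A_p^+$.
\end{proposition}

\begin{proof}
Fix $t_1<t_2<t_3$ and put $\Delta=t_3-t_1$. Let $\psi\ge0$ be a bounded Borel function vanishing outside $(t_2,t_3)$, with $\int\psi\dd t=1$. By duality, the supremum of $(\int\psi^pw)^{-1/p}$ over such $\psi$ is $\|w^{-1/p}\|_{L^{p'}((t_2,t_3),\mathrm dt)}$. It therefore suffices to prove
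\begin{equation}\label{goal}
w(t_1,t_2)\le C\Delta^p\int\psi^pw\dd t.
\end{equation}
Set $h(t)=\int_t^\infty\psi$, so that $h=1$ below $t_2$ and $h=0$ above $t_3$.

\textbf{Case 1:} $\Delta\le1$. Normalise so that $t_1=0$, and take $R=3\Delta$. Then $D_\Delta\times(0,2\Delta)\subset B$ by \eqref{dist}, while the enlarged ball projects into $D_{C\Delta}$. The function $f(x,t)=h(t)$ has upper gradient $\psi(t)$. It equals $1$ on $D_\Delta\times(t_1,t_2)$ and $0$ on $D_\Delta\times(\Delta,2\Delta)$, and $w(t_1,t_2)\le Cw(\Delta,2\Delta)$. Hence
\[
\mu_N(D_\Delta)\,w(t_1,t_2)\le C\|f-f_B\|_{p,B}^p\le C\Delta^p\mu_N(D_{C\Delta})\int\psi^pw\dd t,
\]
and \eqref{goal} follows because $\mu_N$ is doubling.

\textbf{Case 2:} $\Delta>1$. Lowering $t_1$ by $1$ at most doubles $\Delta$, so we may assume $t_2-t_1\ge1$. Let $\Lambda\ge\Delta$ be a parameter. Normalise so that $t_3=-\Lambda$, and take $R=\Lambda+\Delta+4\le6\Lambda$. Since $17e^{\Lambda+\Delta}+1<e^R$, formula \eqref{dist} shows that $D_4\times(t_1,t_3)\subset B$. The enlarged ball lies in $\{t>t_1-4-\mathcal C\}$.

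Put $\phi(x)=\min\{1,(2-|x|)_+\}$ and $f=\phi h$. An upper gradient of $f$ is $(\psi+e^{-\Lambda}h)\one_{D_2}$. As $N$ is unbounded and geodesic, there is $y$ with $|y|=3$. We have $\phi=1$ on $D_1$ and $\phi=0$ on $B_N(y,1)\subset D_4$, and these two balls have comparable measures. Since $h^p\le2^{p-1}(|h-f_B|^p+|f_B|^p)$, the finite quantity $Y=\int_{t_1}^{t_3}h^pw\dd t$ satisfies $\mu_N(D_1)Y\le C\|f-f_B\|_{p,B}^p$. Moreover, by local doubling,
\[
w(t_1-4-\mathcal C,t_1)\le Cw(t_1,t_1+1)\le CY.
\]
The Poincar\'e inequality now gives
\[
Y\le C_1\Lambda^p\Big(\int\psi^pw\dd t+e^{-p\Lambda}Y\Big),
\]
with $C_1$ independent of $\Lambda$, $\psi$ and the $t_i$. Choose $\Lambda_0\ge1$ such that $C_1\Lambda^pe^{-p\Lambda}\le1/2$ for all $\Lambda\ge\Lambda_0$, and take $\Lambda=\Lambda_0\Delta$. The last term can then be absorbed, and \eqref{goal} follows from $w(t_1,t_2)\le Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
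Assume $i)$. By \eqref{fibre} and \eqref{capfibre}, Lemma~\ref{lem:down} applies with $E=B$, $E'=U$, $A=2R$ and $A'=4\max\{R,1\}$. Together with \eqref{capPI}, it gives
\[
\|f-f_U\|_{p,B}\le C\big(R+\max\{R,1\}\tanh R\big)\|g\|_{p,B}\le CR\|g\|_{p,B}.
\]
This proves $ii)$, which clearly implies $iii)$. If $N$ is unbounded, $iii)$ implies $i)$ by Theorem~\ref{thm:A}~$ii)$ and Proposition~\ref{prop:nec}.
\end{proof}

\begin{remark}\label{rem:doubling}
Without doubling, the strong inequality need not pass from $N$ to $S$. Let $1\le p<2$ and let $N=\R$, with density $1$ on $(-\infty,1)$ and $k!$ on $[k,k+1)$ for $k\ge1$. This density is nondecreasing, so $N$ supports the strong inequality by \eqref{hardy}. For large $k$ put $\varepsilon=k^{-1/3}$. In the $(x,a)$-plane, the Euclidean disc $B$ with centre $(k+\varepsilon^2-\frac12,\frac{\sqrt5}2)$ and radius $\frac12$ is a ball of $S$ of radius $\operatorname{arsinh}\frac12$. The set $B\cap\{x\ge k\}$ has area comparable to $\varepsilon^3$ and lies within Euclidean distance $\varepsilon$ of the rightmost point of $\overline B$. After dividing $\rho$ by $(k-1)!$, both this set and its complement in $B$ have measure comparable to $1$. Let $f$ be the piecewise linear radial cutoff equal to $1$ within distance $\varepsilon$ of that point and to $0$ beyond distance $2\varepsilon$. Then $\|f-f_B\|_{p,B}\simeq1$, whereas $f$ has an upper gradient with $\|g\|_{p,B}^p\le C\varepsilon^{2-p}\to0$.
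\end{remark}

\begin{remark}\label{rem:dilation}
A global inequality with a large dilation factor does not force $w\in A_p^+$. Let $N$ satisfy \eqref{PI} and let $w(t)=e^{-\beta t}$ with $\beta>p$, so that $w\notin A_p^+$. For $R\ge1$ put $\Lambda=\frac{\beta+p}{\beta-p}R$ and $Q=\lambda D\times(-\Lambda-1,R)\subset B_S(o,CR)$. Choose $t_*\in(-\Lambda-1,-\Lambda)$ such that $f(\cdot,t_*)$ is measurable and $w(t_*)\|g(\cdot,t_*)\|^p_{p,\lambda D}\le\|g\|_{p,Q}^p$. Let $m$ be the mean of $f(\cdot,t_*)$ on $D$. Apply the reflection of \eqref{hardy} on $(t_*,R)$, and \eqref{PI} at height $t_*$. This gives
\[
\|f-m\|_{p,B}\le C\big(R+e^{\beta R/p}e^{R+\Lambda}e^{-\beta\Lambda/p}\big)\|g\|_{p,Q}\le CR\|g\|_{p,Q}.
\]
For $R\le1$ the weight is comparable to a constant on the relevant balls, and the unweighted case of Theorem~\ref{thm:A} applies. So $(S,d_S,\rho_w)$ satisfies \eqref{PI}. A comparison between $p$ and $\beta$ also governs the whole-space inequalities of \cite{Str,KKSS}.
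\end{remark}

\section{The optimal constant}\label{sec:sharp}

In this section $w=1$ and $N$ is as in Theorem~\ref{thm:C}. By Theorem~\ref{thm:HK} we may take $\lambda=1$ on $N$, and by Theorem~\ref{thm:B} we may assume $R\ge10$. A connected unbounded doubling space is reverse doubling \cite[Cor.~3.8]{BB}: there is $\theta>0$ such that
\begin{equation}\label{RD}
\mu_N(D_r)\le C(r/r')^\theta\mu_N(D_{r'})\qquad\text{for }0<r\le r'.
\end{equation}

\subsection{The core of a ball}
Let $n=\lfloor R\rfloor-3$ and fix an integer $L$ with $0\le L\le\frac12\log R$. We shall take $L=0$ when $p>1$, and $L$ as large as possible when $p=1$. No constant below depends on $L$. For integers $-L\le k\le n$ set
\[
r_k=\max\{e^k,e^{(k+L)/2}\},\qquad W_k=D_{r_k}\times(k-1,k+1).
\]
Then $r_k\ge1$, $r_{k+1}\ge e^{1/2}r_k$, $r_n=e^n$ and $r_k^2e^{-k}\le e^n$. On $W_k$ we thus have $(1+|x|^2)e^{-t}+e^t\le3e^{n+1}<e^R$, so $W_k\subset B$. Define
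\[
T=\{(x,t)\in B:t>n-1\},\qquad\Omega=T\cup\bigcup_{k=-L}^nW_k.
\]
We call $\Omega$ the \emph{core} of $B$. Note that $U\cup W_n\subset T$, and that no point lies in more than two of the $W_k$.

\begin{lemma}\label{lem:geom}
For $x\in D$, the fibre $\Omega_x$ is an interval $(\tau(x),t_+(x))$. The length $b(x)=\tau(x)-t_-(x)$ of $B_x\setminus\Omega_x$ has the following properties:
\begin{itemize}
\item[i)] $b(x)\le R-L$;
\item[ii)] if $b(x)>0$, then $|\Omega_x|\ge3$ and $|U_x|\ge1/2$;
\item[iii)] $\int_D(1+b)^s\dd\mu_N\le C_s\,\mu_N(D)$ for every $s>0$.
\end{itemize}
Moreover, $\rho(U)\simeq\mu_N(D)$.
\end{lemma}

\begin{proof}
By \eqref{fibre}, $t_-(x)=\log(1+|x|^2)-t_+(x)\ge\log(1+|x|^2)-R$. If $|x|\ge e^n$, then $\Omega_x=T_x$ and $b(x)\le(n-1)-(2n-R)<3$. Otherwise let $k\ge-L$ be the least index with $|x|<r_k$, so that $\Omega_x=(k-1,t_+(x))$. If $k=-L$, then $b(x)\le R-L-1$. If $k>-L$, then $|x|^2\ge r_{k-1}^2\ge e^{k-1+L}$, and hence $b(x)\le R-L$. This proves $i)$.

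If $b(x)>0$, then $\tau(x)\le n-1$, while $t_+(x)>\log\cosh R>n+2$. So $2\ell(x)\ge|\Omega_x|\ge3$, and $ii)$ follows from \eqref{capfibre}.

By the definition of $\ell$, the set $\{\ell>\sigma\}$ is contained in $D_{2e^{-\sigma}\cosh R}$. By doubling and \eqref{RD}, its measure is at most $Ce^{-\theta\sigma}\mu_N(D)$. Since $b\le2\ell$, this gives $iii)$.

Finally, $W_n\subset B$ implies $\ell\ge1$ on $D_{e^n}$. Hence $\frac12\mu_N(D_{e^n})\le\rho(U)\le\mu_N(D)$ by \eqref{capfibre}, and the two bounds are comparable.
\end{proof}

The measures of the $W_k$ increase geometrically, so chaining along them costs only a constant.

\begin{lemma}\label{lem:core}
If $g$ is an upper gradient of $f$, then
\[
\|f-f_U\|_{p,\Omega}^p\le C\|g\|_{p,T}^p+C\sum_{k=-L}^n\|f-f_{W_k}\|_{p,W_k}^p.
\]
\end{lemma}

\begin{proof}
We have $|T_x|\le\min\{2\ell(x),5\}\le10|U_x|$. Lemmas~\ref{lem:down} and~\ref{lem:cap} therefore give
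\begin{equation}\label{top}
\|f-f_U\|_{p,T}\le C\|g\|_{p,T}.
\end{equation}
Put $V_k=\rho(W_k)$ and $\omega_k=\|f-f_{W_k}\|_{p,W_k}$. Since $\rho(W_j\cap W_{j+1})=V_j/2$ and $W_n\subset T$,
\[
V_j^{1/p}|f_{W_j}-f_{W_{j+1}}|\le2(\omega_j+\omega_{j+1}),\qquad V_n^{1/p}|f_{W_n}-f_U|\le C\|g\|_{p,T}.
\]
By \eqref{RD}, $(V_k/V_j)^{1/p}\le C\zeta^{j-k}$ for $k\le j$, where $\zeta=e^{-\theta/(2p)}<1$. Telescoping, we find
\[
\|f-f_U\|_{p,W_k}\le\omega_k+C\sum_{j=k}^{n-1}\zeta^{j-k}(\omega_j+\omega_{j+1})+C\zeta^{n-k}\|g\|_{p,T}.
\]
Take the $\ell^p$ norm in $k$, use Young's convolution inequality, and combine the result with \eqref{top}.
\end{proof}

\subsection{Upper bounds}
For $p>1$ we need a classical inequality of Schmidt \cite{Schmidt}: if $h$ is absolutely continuous on a compact interval $I$ and vanishes at one endpoint, then
\begin{equation}\label{schmidt}
\|h\|_{p,I}\le\kappa_p|I|\,\|h'\|_{p,I},
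\end{equation}
and equality is attained by a nonzero function in $C^1(I)$.

\begin{proposition}\label{prop:up}
If $p>1$, then $\mathcal P_p(B)\le\kappa_pR+C$.
\end{proposition}

\begin{proof}
Take $L=0$, so that $r_k=e^k$, and assume $g\in L^p(B)$. By Lemma~\ref{lem:cyl}, $\|f-f_{W_k}\|_{p,W_k}\le C\|g\|_{p,W_k}$. For $x\in D'=\{b>0\}$ put
\[
\eta(x)=\int_{\tau(x)}^{\tau(x)+1}\big(|f-f_U|+g\big)(x,t)\dd t.
\]
Then $|f(x,\tau(x))-f_U|\le\eta(x)$ for almost every $x\in D'$. By Lemma~\ref{lem:core} and Lemma~\ref{lem:geom}~$ii)$, there is $C_0$ such that
\begin{equation}\label{trace}
\|f-f_U\|^p_{p,\Omega}\le C_0\|g\|^p_{p,\Omega},\qquad\|\eta\|^p_{p,D'}\le C_0\|g\|^p_{p,\Omega}.
\end{equation}
Let $M\ge1$. For almost every $x\in D'$, the function $f(x,\cdot)-f_U$ is absolutely continuous on $[t_-(x),\tau(x)]$, with derivative bounded by $g(x,\cdot)$. Extend it affinely to $[\tau(x),\tau(x)+M]$ so that it vanishes at $\tau(x)+M$. Since $b(x)\le R$, inequality \eqref{schmidt} gives
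\[
\int_{t_-(x)}^{\tau(x)}|f-f_U|^p\dd t\le\kappa_p^p(R+M)^p\Big(\int_{t_-(x)}^{\tau(x)}g^p\dd t+M^{1-p}\eta(x)^p\Big).
\]
Integrating in $x$ and using \eqref{trace},
\[
\|f-f_U\|_{p,B}^p\le\kappa_p^p(R+M)^p\Big(\|g\|^p_{p,B\setminus\Omega}+C_0\big(M^{1-p}+(\kappa_pM)^{-p}\big)\|g\|^p_{p,\Omega}\Big).
\]
As $p>1$, we can fix $M$, independently of $R$, so that $C_0(M^{1-p}+(\kappa_pM)^{-p})\le1$. Then
\begin{equation}\label{almost}
\|f-f_U\|_{p,B}\le\kappa_p(R+M)\|g\|_{p,B}.
\end{equation}

It remains to replace $f_U$ by $f_B$ without losing a factor. By H\"older's inequality, \eqref{trace} and Lemma~\ref{lem:geom},
\begin{align*}
\int_B|f-f_U|\dd\rho&\le\rho(B)^{1/p'}\|f-f_U\|_{p,\Omega}+\int_{D'}\big(b\,\eta+b^{1+1/p'}\|g(x,\cdot)\|_{p,B_x}\big)\dd\mu_N\\
&\le C\rho(B)^{1/p'}\|g\|_{p,B}.
\end{align*}
Hence $\rho(B)^{1/p}|f_B-f_U|\le C\|g\|_{p,B}$, which we add to \eqref{almost}.
\end{proof}

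For $p=1$ we must use that the vertical and horizontal derivatives combine quadratically. Results of this type for Sobolev spaces on warped products are due to Gigli and Han \cite{GH}. We prove the version that we need.

Let $g$ be an upper gradient of $f$. Choose a Borel function $f_0$ and a Borel null set $Z$ such that $f=f_0$ outside $Z$. Redefine $g=\infty$ on $Z$; it remains an upper gradient and its norms do not change. Define the Borel functions
\[
g_v(x,t)=\min\Big\{g(x,t),\ \liminf_{j\to\infty}j\,|f_0(x,t+1/j)-f_0(x,t)|\Big\},\qquad g_h=(g^2-g_v^2)^{1/2},
\]
with $g_h=\infty$ where $g=\infty$. On every vertical segment where $g$ is integrable, $f$ is absolutely continuous and equals $f_0$ almost everywhere. On such a segment, therefore, $g_v=|\partial_tf|$ almost everywhere.

\begin{lemma}\label{lem:split}
Let $p=1$, $I=(\alpha,\beta)$ and $Q=D_r\times I$. If $g\in L^1(Q)$, then
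\[
\|f-f_Q\|_{1,Q}\le|I|\,\|g\|_{1,Q}+Kre^{-\alpha}\|g_h\|_{1,Q}.
\]
\end{lemma}

\begin{proof}
Let $u(x)$ be the mean of $f(x,\cdot)$ on $I$, with $u(x)=0$ on the null set where $f(x,\cdot)$ is not measurable on $I$. Then $u_{D_r}=f_Q$ and $\|f-u\|_{1,Q}\le|I|\,\|g\|_{1,Q}$. We claim that, for each $\varepsilon>0$,
\[
G_\varepsilon(x)=\frac{e^{-\alpha}}{|I|}\int_I(g_h+\varepsilon g)(x,t)\dd t
\]
is an upper gradient of $u$. The lemma follows from the claim by applying \eqref{PI} on $D_r$ and letting $\varepsilon\to0$.

Let $\gamma:[0,l]\to N$ be parametrised by arc length, with $\int_\gamma G_\varepsilon<\infty$. On $[0,l]\times I$ put $F(s,t)=f(\gamma(s),t)$ and $\Gamma(s,t)=g(\gamma(s),t)$. Then $\Gamma$ is integrable. In particular $F(s,t)=f_0(\gamma(s),t)$ almost everywhere, so $F$ is measurable. Fix a direction $(\xi_1,\xi_2)$. By \eqref{speed}, $F$ is absolutely continuous on almost every segment in that direction, with derivative at most $\Gamma(\xi_1^2e^{-2t}+\xi_2^2)^{1/2}$ in modulus. Thus $F\in W^{1,1}((0,l)\times I)$ and, almost everywhere,
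\[
|\xi_1\partial_sF+\xi_2\partial_tF|\le\Gamma\,(\xi_1^2e^{-2t}+\xi_2^2)^{1/2}\qquad\forall(\xi_1,\xi_2)\in\mathbb Q^2.
\]
It follows that $e^{2t}|\partial_sF|^2+|\partial_tF|^2\le\Gamma^2$ almost everywhere. For almost every $s$ the function $\Gamma(s,\cdot)$ is integrable, so $|\partial_tF|=g_v(\gamma(s),t)$ almost everywhere. Hence $|\partial_sF|\le e^{-\alpha}g_h(\gamma(s),t)$ almost everywhere.

For almost every $t$, the function $F(\cdot,t)$ is absolutely continuous on the closed interval $[0,l]$. Consequently $F(0,\cdot)$ and $F(l,\cdot)$ are measurable, being almost everywhere limits of measurable sections, and
\[
|F(l,t)-F(0,t)|\le e^{-\alpha}\int_0^lg_h(\gamma(s),t)\dd s\qquad\text{for a.e. }t\in I.
\]
Averaging over $t\in I$ proves the claim.
\end{proof}

\begin{proposition}\label{prop:up1}
If $p=1$, then $\mathcal P_1(B)\le2R-\log R+C$.
\end{proposition}

\begin{proof}
Take $L=\lfloor\frac12\log R\rfloor$ and assume $g\in L^1(B)$. Since $r_ke^{-k}\le e^L\le\sqrt R$, Lemmas~\ref{lem:core} and~\ref{lem:split} give
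\[
\|f-f_U\|_{1,\Omega}\le C\int_B(g+\sqrt R\,g_h)\dd\rho.
\]
For almost every $x$ with $b(x)>0$ and every $t\in B_x$, Lemma~\ref{lem:geom}~$ii)$ shows that
\[
|f(x,t)-f_U|\le\int_{B_x}g_v(x,s)\dd s+2\int_{U_x}|f(x,s)-f_U|\dd s.
\]
Integrating over $B\setminus\Omega$ and using Lemma~\ref{lem:geom}~$i)$, we get
\[
\|f-f_U\|_{1,B\setminus\Omega}\le(R-L)\int_Bg_v\dd\rho+2\int_Ub(x)|f-f_U|\dd\rho.
\]
Let $q>1$ be as in Lemma~\ref{lem:cap}. By Lemma~\ref{lem:geom}, $\|b\|_{q',U}\le C\rho(U)^{1/q'}$. So H\"older's inequality and \eqref{capPI} bound the last integral by $C\|g\|_{1,U}$. Finally, by the Cauchy--Schwarz inequality and $R-L\ge R/2$,
\[
(R-L)g_v+C\sqrt R\,g_h\le\big((R-L)^2+C^2R\big)^{1/2}g\le(R-L+C^2)\,g.
\]
Altogether, $\|f-f_B\|_{1,B}\le2\|f-f_U\|_{1,B}\le2(R-L+C)\|g\|_{1,B}$.
\end{proof}

\subsection{Lower bounds and conclusion}
The nearly extremal functions live in the column below the centre of the ball.

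\begin{proposition}\label{prop:low}
We have $\mathcal P_p(B)\ge\kappa_pR-C$ if $p>1$, and $\mathcal P_1(B)\ge2R-\log R-C$ if $p=1$.
\end{proposition}

\begin{proof}
We may assume that $R$ is large. Put $E=B\cap(D_1\times(-R,0))$. By \eqref{dist}, \eqref{RD} and Lemma~\ref{lem:geom},
\begin{equation}\label{column}
D_1\times(2-R,0)\subset E,\qquad\frac{\rho(E)}{\rho(B)}\le CR\,\frac{\mu_N(D_1)}{\mu_N(D)}\le CRe^{-\theta R}.
\end{equation}
In both cases below, the test function vanishes on $B\setminus E$.

\textbf{Case 1:} $p>1$. Let $H\in C^1([0,1])$ satisfy $H(0)=0$, $\|H'\|_p=1$ and $\|H\|_p=\kappa_p$. Put $h(t)=H(-t/R)$ on $[-R,0]$, and extend $h$ continuously by constants. Let $\phi(x)=(1-|x|)_+$ and $f=\phi h$, with upper gradient $g=\phi|h'|+e^t|h|\one_{D_1}$. On $(-R,0)$ we have $|h'|\le C/R$ and $|h(t)|\le C|t|/R$. By the mean value theorem,
\[
g^p\le\phi^p|h'|^p+CR^{-p}|t|e^t\quad\text{on }E,
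\]
and $g=0$ almost everywhere on $B\setminus E$. By doubling, $\Phi=\int\phi^p\dd\mu_N\simeq\mu_N(D_1)$. Therefore
\[
\|g\|_{p,B}^p\le\Phi R^{1-p}(1+C/R),\qquad\|f\|_{p,B}^p\ge\Phi\kappa_p^pR\,(1-C/R).
\]
H\"older's inequality and \eqref{column} give
\[
\rho(B)^{1/p}|f_B|\le\big(\rho(E)/\rho(B)\big)^{1/p'}\|f\|_{p,B}\le CR^{-1}\|f\|_{p,B}.
\]
Hence $\|f-f_B\|_{p,B}\ge(\kappa_pR-C)\|g\|_{p,B}$.

\textbf{Case 2:} $p=1$. By Tonelli's theorem,
\[
\int_{1/2}^1\int_{D_r}\big|\log(r-|x|)\big|\dd\mu_N\dd r\le\mu_N(D_1).
\]
So there is $r\in(1/2,1)$ for which $\phi(x)=(r-|x|)_+$ satisfies $\int_{D_r}|\log\phi|\dd\mu_N\le C\mu_N(D_r)$. Put $\varepsilon=R^{-1/2}$ and
\[
f(x,t)=\min\big\{1,\log^+(\varepsilon\phi(x)e^{-t})\big\}.
\]
This function is locally Lipschitz, and $1/\phi<\varepsilon e^{-t}$ on $\{0<f<1\}$. Along a Lipschitz curve $(\gamma,t)$, its derivative is therefore bounded almost everywhere by $(\varepsilon e^{-t}|\gamma'|+|t'|)\one_{\{0<f<1\}}$. By \eqref{speed}, $g=(1+\varepsilon^2)^{1/2}\one_{\{0<f<1\}}$ is an upper gradient of $f$. The set $\{0<f<1\}$ projects onto $D_r$ and has fibres of length $1$, so
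\[
\|g\|_{1,B}\le(1+1/R)\,\mu_N(D_r).
\]
Since $f=1$ where $t\le\log(\varepsilon\phi(x))-1$, the inclusion in \eqref{column} gives
\[
\int_Bf\dd\rho\ge\int_{D_r}\big(R-3+\log(\varepsilon\phi)\big)\dd\mu_N\ge\big(R-\tfrac12\log R-C\big)\mu_N(D_r).
\]
Finally, $f-f_B$ has mean zero on $B$, so
\[
\|f-f_B\|_{1,B}\ge2\int_E(f-f_B)\dd\rho=2\Big(1-\frac{\rho(E)}{\rho(B)}\Big)\int_Bf\dd\rho.
\]
These three estimates and \eqref{column} yield $\|f-f_B\|_{1,B}\ge(2R-\log R-C)\|g\|_{1,B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $1\le R\le10$ we have $0\le\mathcal P_p(B)\le C$ by Theorem~\ref{thm:B}. For $R\ge10$, the upper bounds are Propositions~\ref{prop:up} and~\ref{prop:up1}, and the lower bounds are Proposition~\ref{prop:low}. The constants depend only on $p$ and on the doubling and Poincar\'e constants of $N$. These are invariant under the rescaling that moves the centre of the ball to height $t=0$, so the estimates are uniform in the centre.
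\end{proof}

\end{document}
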